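# Martingales and mild solutions for evolutionary semigroups: a proof by Fubini's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denk, Kunze and Kupper proved that a compensated path functional $V(t)-\int_0^t\Psi(r)\,dr$ is a martingale for an expectation operator if and only if the time shift of $V$ is, up to a natural equivalence, a mild solution of a final value problem. The semigroup involved is only measurable and its generator is multivalued. We give a short, self-contained proof under the same hypotheses. Existence and uniqueness each come from changing the order of integration on a triangle, and the martingale criterion comes from one identity. The proof uses no resolvents, adjoint semigroups, vector-valued derivatives or density arguments.

## 1. The theorem

The definitions are those of [1]. All integrals and all equalities between functions are pointwise, and $\|\cdot\|$ is the supremum norm.

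### 1.1 Mild solutions

Let $Y$ be a measurable space, and let $B_b(Y)$ be the space of bounded measurable real functions on it. A *transition semigroup* is a family $(S_h)_{h\ge0}$ of operators on $B_b(Y)$, given by probability kernels, such that $S_0=I$, $S_{a+h}=S_aS_h$, and $(h,y)\mapsto S_hf(y)$ is measurable for every $f\in B_b(Y)$.

Fix $T>0$ and write
$$
Q_hf=\int_0^hS_sf\,ds,\qquad Ju(t)=\int_t^Tu(r)\,dr .
$$
The *full generator* is the multivalued operator $A$ on $B_b(Y)$ defined by
$$
g\in Af\quad\Longleftrightarrow\quad (S_h-I)f=Q_hg\ \text{ for all }h\ge0 .
$$

Let $\mathfrak L^1$ consist of the jointly measurable $\varphi:[0,T]\times Y\to\mathbb R$ for which $r\mapsto\|\varphi(r)\|$ has an integrable majorant. Such functions enter only through time integrals. After a change on a null set of times, we may therefore assume that every $\varphi(r)$ is bounded.

Let $f\in B_b(Y)$ and $\varphi\in\mathfrak L^1$. A *mild solution* of
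$$
\partial_tu(t)\in-Au(t)+\varphi(t),\qquad u(T)=f, \tag{FVP}
$$
is a function $u\in B_b([0,T]\times Y)$ with $u(T)=f$ and $u(t)-f+J\varphi(t)\in A\,Ju(t)$ for all $t<T$. The inclusion is trivial at $t=T$. Written out, it says
$$
(S_h-I)\,Ju(t)=Q_h\big[u(t)-f+J\varphi(t)\big]\qquad(0\le t\le T,\ h\ge0). \tag{1}
$$

Two functions $u_1,u_2\in B_b([0,T]\times Y)$ are *nearly equal*, written $u_1\sim u_2$, if

* **(N1)** for every $y$, we have $u_1(t,y)=u_2(t,y)$ for almost every $t$;
* **(N2)** for every $t$, we have $u_1(t)-u_2(t)\in A0$.

### 1.2 Martingales

Let $X$ be a Polish space and $\Omega=C(\mathbb R;X)$, with the topology of locally uniform convergence. Its Borel $\sigma$-algebra $\mathcal F$ is generated by the coordinates. Let $\mathcal F_t$ be generated by the coordinates at times $s\le t$. Define the shifts by
$$
\vartheta_t\omega=\omega(t+\cdot),\qquad \Theta_tG=G\circ\vartheta_t\qquad(t\in\mathbb R).
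$$
Thus $\Theta_t$ maps the $\mathcal F_s$-measurable functions bijectively onto the $\mathcal F_{s+t}$-measurable ones.

An *expectation operator* is a bounded linear projection $\mathbb E$ of $B_b(\Omega,\mathcal F)$ onto $B_b(\Omega,\mathcal F_0)$ that preserves bounded pointwise convergence of sequences. Put $\mathbb E_t=\Theta_t\mathbb E\Theta_{-t}$. The operator $\mathbb E$ is *homogeneous* if $\mathbb E\mathbb E_t=\mathbb E$ for all $t\ge0$.

As in [1, Section 4], we are given an *evolutionary semigroup $S$ with expectation operator $\mathbb E$*, a notion introduced in [2]. This means that $\mathbb E$ is a homogeneous expectation operator and $S$ is the transition semigroup on $Y=(\Omega,\mathcal F_0)$ given by
$$
S_h=\mathbb E\Theta_h .
$$

A *process* is a jointly measurable function $Z:[0,T]\times\Omega\to\mathbb R$. It is *adapted* if each $Z(t)$ is $\mathcal F_t$-measurable. A bounded adapted process $M$ is an *$\mathbb E$-martingale* if $\mathbb E_sM(t)=M(s)$ for all $0\le s\le t\le T$.

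**Theorem** (Denk–Kunze–Kupper). *Let $V$ be a bounded adapted process, and let $\Psi\in\mathfrak L^1$ be an adapted process. Put*
$$
M(t)=V(t)-\int_0^t\Psi(r)\,dr,\qquad U(t)=\Theta_{-t}V(t),\qquad \Phi(t)=\Theta_{-t}\Psi(t),\qquad F=U(T),
$$
*and*
$$
\widehat U(t)=S_{T-t}F-\int_t^TS_{r-t}\Phi(r)\,dr .
$$

**(a)** *$M$ is an $\mathbb E$-martingale if and only if $U=\widehat U$.*

**(b)** *In that case $U$ is a mild solution of* (FVP) *with data $F,\Phi$.*

**(c)** *In general, $U$ is a mild solution with these data if and only if $U\sim\widehat U$. Moreover, $\widehat V(t)=\Theta_t\widehat U(t)$ is the unique bounded adapted process with terminal value $V(T)$ for which $\widehat V(t)-\int_0^t\Psi(r)\,dr$ is an $\mathbb E$-martingale.*

Parts (a) and (b) are Theorem 4.10 of [1], its main result. Part (c) is the converse "up to equivalence" announced in the introduction of [1], and it rests there on Theorem 3.8. We prove all three parts.

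## 2. Previous work and what is new

The only proof of the full theorem that I know is the one in [1]. It has three components.

* **Uniqueness** [1, Proposition 3.7] is the hard part. The proof passes to the adjoint semigroup on measures and its multivalued generator $A'$. It obtains a weak product rule by approximation in a Bochner space. It then differentiates adjoint orbits in total variation on $D((A')^2)$, and extends the result to $D(A')$ by resolvent approximation. It concludes with a separate lemma, $D(A)\cap A0=\{0\}$. These steps rely on the theory of pseudo-resolvents and of adjoints of multivalued operators.
* **Existence** [1, Proposition 3.3] combines Fubini's theorem with a property of $A$ quoted from the theory of integrable semigroups on norming dual pairs [8].
* **The martingale criterion** is proved by two separate computations. One uses an auxiliary shifted martingale, and the other a preliminary characterization of $\mathbb E$-martingales [1, Theorem 4.7].

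For strongly continuous semigroups, existence and uniqueness are classical; see [4] and [3, Section 3.1]. For Volterra equations there is a classical uniqueness argument based on associativity of convolution [9, Chapter 1], and that theory has been extended to multivalued operators [7]. These results concern strongly continuous operator families. They do not cover the present setting as stated: here mild solutions can be discontinuous in time and are not unique.

The link between martingales and the full generator of a Markov process is in [6, Proposition 4.1.7]. Related equivalences, with solutions defined through variation of constants, are in [5].

**What is new is the proof.** The main simplification is that the whole duality argument for uniqueness, together with its supporting theory, is replaced by the single display (5) below. The idea of (5) is the classical convolution argument just mentioned, and I do not claim it as new. The observation is that the *definition* of the full generator is already the identity this argument needs. The argument therefore runs pointwise, with no continuity assumption and no reduction to the strongly continuous case. Conditions (N1) and (N2) come out of it directly.

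The other two components were already fairly elementary, and the gain there is smaller. Existence uses the same change of order of integration as [1], but the quoted generator theory is replaced by the familiar one-line identity (3). Both directions of the martingale criterion are read off from one identity, (6).

No result of [1] or [2], and no theorem of semigroup theory, is used.

## 3. The proof

### 3.1 The final value problem

In this subsection $S$ is any transition semigroup on any measurable space $Y$.

The map $((h,y),B)\mapsto S_h\mathbf 1_B(y)$ is a probability kernel from $[0,\infty)\times Y$ to $Y$. Integration against a kernel preserves joint measurability. So for $g\in\mathfrak L^1$, the function $(h,r,y)\mapsto[S_hg(r)](y)$ is measurable. Also $S_h|g(r)|\le\|g(r)\|$. Fubini's theorem therefore allows us to interchange the time integrals below, and to move $S_h$ and $Q_h$ through them.

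**Proposition.** *Let $f\in B_b(Y)$ and $\varphi\in\mathfrak L^1$, and put*
$$
\hat u(t)=S_{T-t}f-\int_t^TS_{r-t}\varphi(r)\,dr. \tag{2}
$$
*Then $\hat u$ is a mild solution of* (FVP). *A function $u\in B_b([0,T]\times Y)$ with $u(T)=f$ is a mild solution if and only if $u\sim\hat u$.*

This is [1, Theorem 3.8], with the terminal condition made explicit.

**Proof.** *Existence.* The function $\hat u$ is bounded and measurable, and $\hat u(T)=f$. The semigroup law gives
$$
(S_h-I)Q_a=Q_{a+h}-Q_a-Q_h=Q_h(S_a-I)\qquad(a,h\ge0). \tag{3}
$$
Integrating (2) and changing the order of integration, we get
$$
J\hat u(t)=Q_{T-t}f-\int_t^T\!\!\int_t^rS_{r-s}\varphi(r)\,ds\,dr
=Q_{T-t}f-\int_t^TQ_{r-t}\varphi(r)\,dr .
$$
Now apply $S_h-I$ and use (3):
$$
(S_h-I)J\hat u(t)=Q_h\Big[(S_{T-t}-I)f-\int_t^T(S_{r-t}-I)\varphi(r)\,dr\Big]
=Q_h\big[\hat u(t)-f+J\varphi(t)\big].
$$
This is (1).

*Uniqueness.* Put $v=u-\hat u$ and $w=Jv$. Since $\hat u$ satisfies (1), the function $u$ is a mild solution if and only if
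$$
(S_h-I)w(r)=Q_hv(r)\qquad(0\le r\le T,\ h\ge0). \tag{4}
$$
Suppose that (4) holds. Fix $t\in[0,T]$, take $h=r-t$, and integrate over $r\in[t,T]$:
$$
\int_t^T(S_{r-t}-I)w(r)\,dr
=\int_t^T\!\!\int_t^rS_{s-t}v(r)\,ds\,dr
=\int_t^TS_{s-t}w(s)\,ds. \tag{5}
$$
The terms containing $S$ at the two ends cancel, leaving $\int_t^Tw(r)\,dr=0$ for every $t$. Each $w(\cdot,y)$ is an indefinite integral and hence continuous. Therefore $w=0$.

It follows that (4) is equivalent to the two conditions
$$
w=0\qquad\text{and}\qquad Q_hv(r)=0\ \text{ for all }r,h .
$$
The first is (N1), by Lebesgue's differentiation theorem. The second is (N2), by the definition of $A$. ∎

### 3.2 Proof of the theorem

*Measurability.* The map $(t,\omega)\mapsto\vartheta_t\omega$ is continuous. The stopping map $\tau_t\omega=\omega(\cdot\wedge t)$ is $\mathcal F_t/\mathcal F$-measurable. An adapted process $Z$ satisfies
$$
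Z(r,\omega)=Z(r,\tau_t\omega)\quad(r\le t),\qquad
[\Theta_{-t}Z(t)](\omega)=Z(t,\vartheta_{-t}\tau_0\omega).
$$
By the first formula, applied to $\Psi$, the bounded process $M$ is adapted. By the second, $U$ and $\Phi$ are jointly measurable on $[0,T]\times(\Omega,\mathcal F_0)$, so the Proposition applies to them.

Since $\mathbb E$ is bounded and preserves bounded pointwise limits, $G\mapsto\mathbb EG(\omega)$ is integration against the finite signed measure $B\mapsto\mathbb E\mathbf 1_B(\omega)$. By Fubini's theorem, $\mathbb E$ also commutes with our time integrals.

*Part (a).* The operator $\mathbb E_t$ fixes bounded $\mathcal F_t$-measurable functions. If $G$ is bounded and $\mathcal F_0$-measurable and $r\ge t$, then
$$
\mathbb E_t\Theta_rG=\Theta_t\mathbb E\Theta_{r-t}G=\Theta_tS_{r-t}G .
$$
Applying $\mathbb E_t$ to
$$
M(T)-M(t)=\Theta_TF-\int_t^T\Theta_r\Phi(r)\,dr-\Theta_tU(t)
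$$
therefore gives
$$
\mathbb E_tM(T)-M(t)=\Theta_t\big(\widehat U(t)-U(t)\big). \tag{6}
$$
Since $\Theta_t$ is invertible, $U=\widehat U$ holds if and only if $M(t)=\mathbb E_tM(T)$ for all $t$. This is equivalent to the martingale property, because homogeneity gives
$$
\mathbb E_s\mathbb E_t=\Theta_s\,\mathbb E\,\mathbb E_{t-s}\,\Theta_{-s}=\mathbb E_s\qquad(s\le t).
$$

*Parts (b) and (c).* Apply the Proposition with $f=F$ and $\varphi=\Phi$. This gives (b) and the first assertion of (c).

The process $\widehat V$ is bounded and adapted, and $\widehat V(T)=V(T)$. The function $\widehat U$ depends only on $V(T)$ and $\Psi$. So (a), applied to an arbitrary bounded adapted process with terminal value $V(T)$, gives the second assertion of (c). ∎

## 4. Two complements

These are not needed for the proof. They show when the words "up to equivalence" can be dropped.

**The continuous case** (compare [1, Corollary 4.8(b) and Theorem 4.12(a)]). Suppose that $(h,\omega)\mapsto S_hG(\omega)$ is continuous for every continuous $G\in B_b(\Omega,\mathcal F_0)$. Suppose also that $V$ is jointly continuous and that each $\Psi(r)$ is continuous. Then $M$ is an $\mathbb E$-martingale if and only if $U$ is a mild solution.

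Indeed, $U(\cdot,\omega)$ is continuous, and so is $\widehat U(\cdot,\omega)$ by dominated convergence. Hence (N1) forces $U=\widehat U$, and the claim follows from (a) and (c).

**In general the qualification is necessary**, as noted in [1, Remark 4.9]. For an explicit example, take $X=\mathbb R$ and let
$$
(e_t\omega)(s)=\omega(s\wedge t)+(s-t)^+,\qquad \mathbb EG=G\circ e_0 .
$$
Then $\mathbb E_tG=G\circ e_t$ and $e_t\circ e_0=e_0$ for $t\ge0$. So $\mathbb E$ is a homogeneous expectation operator; it describes motion at unit speed.

Let $\Psi=0$, $V(0,\omega)=\mathbf 1_{\{\omega(0)=0\}}$, and $V(t)=0$ for $t>0$. Then $\widehat U=0$ and $[S_hU(0)](\omega)=\mathbf 1_{\{\omega(0)+h=0\}}$, so $Q_hU(0)=0$ for all $h$. Thus $U\sim\widehat U$ but $U\ne\widehat U$. By the theorem, $U$ is a mild solution although $V$ is not an $\mathbb E$-martingale.
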